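\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[equation]{Claim}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathcal Z}

\begin{document}
\title{Sharper bounds on the face sizes of $4$-critical graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a $4$-critical graph drawn in a surface of Euler genus $g$, with $t$ triangles and with $c$ cycles of length four that bound no $2$-cell face. Dvo\v r\'ak, Kr\'al' and Thomas showed that $\sum_f(|f|-4)\le\kappa(g+t+c-1)$ for a very large constant $\kappa$. We prove that
$$\sum_f(|f|-4)\le 10^5(g+t-1)+2c,$$
where the coefficient of $c$ is best possible. We also show that $\sum_f\max(|f|-5,0)\le160(g+t-1)$, whatever the value of $c$, and that in the plane this sum is at most $2t-8$, which is sharp. The main tool is a stability version of the Kostochka--Yancey bound for $4$-critical graphs.
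\end{abstract}

\section{Introduction}

A graph is \emph{$4$-critical} if it is a minimal graph with no $3$-coloring. We ask how far such a graph, drawn in a surface, can be from a quadrangulation. The subject begins with Gr\"otzsch's theorem~\cite{Gr}.

\begin{theorem}\label{t:gr}
No triangle-free $4$-critical graph is planar.
\end{theorem}

Gimbel and Thomassen~\cite{GT} characterized the $3$-colorable triangle-free graphs in the projective plane. Their result and Euler's formula give the following.

\begin{theorem}\label{t:pp}
If a triangle-free $4$-critical graph is drawn in the projective plane, then all its faces have length four.
\end{theorem}

Dvo\v r\'ak, Kr\'al' and Thomas~\cite{DKT4} found an approximate version for all surfaces. It underlies their solution of Havel's problem and their $3$-coloring algorithm for triangle-free embedded graphs.

\begin{theorem}\label{t:dkt}
There is a constant $\kappa$ such that if a $4$-critical graph with $t$ triangles is drawn in a surface of Euler genus $g$, and $c$ of its $4$-cycles bound no $2$-cell face, then $\sum_f(|f|-4)\le\kappa(g+t+c-1)$.
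\end{theorem}

Their proof gives $\kappa=400\cdot4113\,(6\eta_0+44)$, where $\eta_0$ comes from the girth five case~\cite{DKT3}. This exceeds $7\cdot10^7$ even for $\eta_0=0$. Our main result lowers all three coefficients, the last one to its optimal value, and shows that $c$ has no influence on the faces of length at least six.

\begin{theorem}\label{t:main}
Under the assumptions of Theorem~\ref{t:dkt},
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{|f|\ge5}(|f|-4)\le10^5(g+t-1)+2c$, and
\item[(b)] $\displaystyle\sum_{|f|\ge5}(|f|-5)\le160(g+t-1)$.
\end{enumerate}
\end{theorem}

The coefficient $2$ cannot be lowered, whatever function of $g$ and $t$ is added. Indeed, for $k\ge2$ the $k$-th graph of Thomas and Walls~\cite{TW} is planar and $4$-critical, with $3k+1$ vertices, $5k+1$ edges, $t=4$ and $c=k$, so $\sum_f(|f|-4)=2c-6$. Dvo\v r\'ak and Lidick\'y~\cite{DL0,DL1,DL3} showed that long chains of non-contractible $4$-cycles are governed by these graphs. Their structure theorems suggest bounds of the above shape with unspecified constants; we do not use them.

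We have not determined the optimal coefficients of $g$ and $t$. Haj\'os sums of copies of the Gr\"otzsch graph show that $10^5$ cannot be replaced by less than $6$. In the plane, we do obtain the exact form of~(b).

\begin{theorem}\label{t:plane}
Every $4$-critical plane graph with $t$ triangles satisfies $\sum_{|f|\ge5}(|f|-5)\le2t-8$.
\end{theorem}

Equality holds for all Haj\'os sums of copies of $K_4$ drawn in the plane. The theorem contains Aksenov's result~\cite{Ak} that $t\ge4$. The graphs with $t=4$ were described in~\cite{BDKLY}.

Kostochka and Yancey~\cite{KY1} proved that a $4$-critical graph with $v$ vertices has $e\ge(5v-2)/3$ edges. For graphs of girth five Liu and Postle~\cite{LP} improved this to $(5v+2)/3$, and Moore and Smith-Roberge~\cite{MS} extended their bound to triangle-free graphs. We need an improvement of the leading term.

\begin{theorem}\label{t:dens}
If a triangle-free $4$-critical graph has $v$ vertices, $e$ edges and $q$ cycles of length four, then $v\le935(3e-5v+2)+3q$.
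\end{theorem}

By Euler's formula, a $4$-critical graph of girth at least five and Euler genus $g$ therefore has at most $4675g$ vertices, an explicit form of the main theorem of~\cite{DKT3}. We recall that Postle announced a bound $e\ge(5/3+\eps)v$ for girth five, with this application in mind, but we know of no published proof.

Theorem~\ref{t:dens} is proved by the potential method of~\cite{KY1}. Charging the potential for short cycles, and the basic reductions at vertices of degree three, follow~\cite{LP,MS}. The new ingredients are a charge that behaves exactly under Ore composition and a two-stage reduction for graphs of density close to $5/3$. To pass to surfaces we follow the plan of~\cite{DKT4}: collapse a $4$-face, take a critical subgraph, and apply induction inside its faces. Weak precolored vertices and the flipping of a $4$-cycle also come from that paper. Our weights are linear, and we count $4$-cycles by the dimension of their span instead of cutting along them. This is what yields the coefficient~$2$.

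Sections~\ref{s:def} and~\ref{s:aux} contain definitions and auxiliary results. In Section~\ref{s:main} we state two more technical theorems and deduce Theorems~\ref{t:main} and~\ref{t:dens}. The technical theorems are proved in Sections~\ref{s:pot} and~\ref{s:surf}, and Theorem~\ref{t:plane} in Section~\ref{s:plane}.

\section{Definitions}\label{s:def}

Graphs are simple unless stated otherwise, and a \emph{coloring} is a proper $3$-coloring. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$, and $\tau(H)$ for the least number of vertices meeting all its triangles. The \emph{excess} of $H$ is $\ex(H)=3e(H)-5v(H)+2$. Let $\ZZ(H)\subseteq\mathbb F_2^{E(H)}$ be the span of the $4$-cycles, and let $q(H)=\dim\ZZ(H)$. The graph $K_4$ minus an edge is denoted by $K_4^-$.

For $R\subsetneq G$, the graph $G$ is \emph{$R$-critical} if for every proper subgraph $G'\supseteq R$, some coloring of $R$ extends to $G'$ but not to $G$. Vertices outside $R$ then have degree at least three. If $R$ is null, this is $4$-criticality. When $R$ is understood, $n(H)$ and $m(H)$ are the numbers of vertices and edges of $H$ outside $R$. In a $4$-critical graph, vertices of degree three are \emph{low} and the others are \emph{high}. An \emph{emerald} is a triangle of low vertices. A \emph{diamond} is a copy of $K_4^-$ in which the common edge of the two triangles, the \emph{spine}, has low ends; its other two vertices are its \emph{tips}.

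An \emph{Ore composition} of $G_1$ and $G_2$ is obtained by deleting an edge $xy$ of $G_1$, splitting a vertex $z$ of $G_2$ into two, and identifying these with $x$ and $y$. The images of $G_1-xy$ and of $G_2$ are the \emph{edge side} and the \emph{split side}. The \emph{interior} of a side consists of its vertices other than $x$ and $y$. The excess of the composition is $\ex(G_1)+\ex(G_2)$. A \emph{$4$-Ore graph} is a $4$-critical graph of excess zero.

A \emph{splitting} of $H$ replaces each vertex by one or more copies and distributes its edges among them, so that the resulting graph $H'$ is triangle-free. For $b\ge6$, its \emph{cost} is $3q(H')$, plus $b$ for each vertex with two copies, plus $b+3$ for each vertex with more. Let $\mu_b(H)$ be the least cost of a splitting. Except where $b$ appears as a subscript, we fix
$$a=935,\qquad b=210,\qquad K=875,\qquad\mu=\mu_{210}.$$
The \emph{potential} of $H$ is $p(H)=v(H)-\mu(H)-a\ex(H)$.

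The length $|f|$ of a face is the total length of its boundary walks. Capping each boundary walk of a connected embedded graph by a disk gives its \emph{cellular embedding}. An \emph{instance} is a connected triangle-free graph $G$ with a cellular embedding and the following data:
\begin{itemize}
\item a set of \emph{holes}, which are faces bounded by pairwise disjoint cycles, called \emph{rings};
\item a set of vertices outside the rings, called \emph{pins}, each declared \emph{strong} or \emph{weak}, where weak pins must have degree one.
\end{itemize}
Holes are not regarded as faces, and a \emph{$4$-face} is a face bounded by a $4$-cycle. Let $R$ be the union of the rings and pins. The instance is \emph{critical} if $G$ is $R$-critical. The \emph{anchor} of a strong pin is the pin itself, and the anchor of a weak pin is its neighbor. An instance of genus zero with one ring and no pins is a \emph{disk}. A critical disk whose ring has length six is a \emph{hexagon}.

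Fix $\eps$ with $0\le\eps\le1/625$. For $R\subseteq H\subseteq G$, let $\phi(H)$ be the number of faces of $H$, in the surface of $G$, that are open disks bounded by $4$-cycles. Let $r(G)$ be the dimension of the projection of $\ZZ(G)$ to the edges outside $R$. Put
$$\omega(H)=(5-\eps)n(H)-(3-\eps)m(H)+(1+\eps)\phi(H),\qquad w(G)=\omega(G)-2\eps r(G).$$
If the instance has Euler genus $g$, $k$ rings, $s_1$ strong pins and $s_2$ weak pins, put
$$\lambda(G)=135g+65k+52s_1+49s_2-110,\qquad\beta(G)=\max(\lambda(G),0).$$

\section{Auxiliary results}\label{s:aux}

We use the following published results.

\begin{theorem}\label{t:known}
Let $G$ be $4$-critical.
\begin{enumerate}
\item[(a)] {\rm(Kostochka and Yancey~\cite{KY1,KY2})} We have $\ex(G)\ge0$. If $\ex(G)=0$, then $G=K_4$ or $G$ has a $2$-cut.
\item[(b)] {\rm(Dirac~\cite{Di})} $G$ is $2$-connected. If $\{x,y\}$ is a cut, then $G$ is an Ore composition, at $x$ and $y$, of two smaller $4$-critical graphs.
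\item[(c)] {\rm(Stiebitz~\cite{St})} If $G$ has a low vertex, then the high vertices induce at most as many components as the low vertices do.
\end{enumerate}
\end{theorem}

\begin{theorem}[Aksenov, Borodin and Glebov~\cite{ABG}; see also~\cite{BKLY}]\label{t:two}
In a triangle-free planar graph, every coloring of two non-adjacent vertices extends to the whole graph.
\end{theorem}

By Theorems~\ref{t:gr} and~\ref{t:two}, a critical instance of genus zero with no rings and at most two pins is a single edge joining two pins. This edge and the disks are the only critical instances with $\lambda<0$. Every critical instance has $\lambda\ge-45$.

\begin{theorem}[Gimbel and Thomassen~\cite{GT}]\label{t:six}
A critical disk whose ring has length at most six is a hexagon, and all faces of a hexagon have length four.
\end{theorem}

A hexagon with $\phi$ faces has $n=\phi-2$, $m=2\phi-3$ and $r\ge\phi-1$. Hence its weight is $w\le-1+\eps$.

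\begin{lemma}\label{l:mu}
Let $b\ge6$.
\begin{enumerate}
\item[(a)] If $H_1,H_2\subseteq H$ are vertex-disjoint, then $\mu_b(H_1)+\mu_b(H_2)\le\mu_b(H)$.
\item[(b)] $\mu_b(H)\le\mu_b(H-z)+b+3$ for every vertex $z$.
\item[(c)] $\mu_b(H)\ge\mu_6(H)+(b-6)\tau(H)\ge b\tau(H)$. If $H$ is triangle-free, then $\mu_b(H)\le3q(H)$.
\item[(d)] If $G$ is an Ore composition of $G_1$ and $G_2$, then $\mu_b(G_1)+\mu_b(G_2)\le\mu_b(G)+2b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), restrict a splitting. For (b), split $z$ into copies of degree one. For (c), note that a vertex of every triangle must be split.

For (d), restrict an optimal splitting of $G$ to the two sides. The sides are edge-disjoint, so their values of $q$ add up to at most the original one. If neither $x$ nor $y$ is split, give $z$ the two copies $x$ and $y$, and give $x$ a second copy in $G_1$ that carries only the edge $xy$. This costs $2b$. If, say, $x$ is split, then split $x$ in $G_1$ and $z$ in $G_2$ into copies of degree one. This costs at most $2(b+3)-b\le2b$ more.
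\end{proof}

\begin{lemma}\label{l:ore}
Every $4$-Ore graph $W$ satisfies $v(W)\le\mu_b(W)+1-2b$ for all $b\ge6$. Consequently, if $X\subseteq V(W)$ and a graph $H\supseteq W-X$ has $j$ disjoint triangles, then
\begin{equation}\label{e:ore}
v(W)-\mu(H)\le9|X|-11-j(b-6).
\end{equation}
\end{lemma}
\begin{proof}
A splitting of $K_4$ splits at least two vertices. If it splits exactly two, each into two copies, then the result has six vertices and six edges, so it contains a cycle, necessarily of length four. Thus $\mu_b(K_4)\ge2b+3$. Induction using Theorem~\ref{t:known} and Lemma~\ref{l:mu}(d) gives the first assertion. Its case $b=6$ gives $v(W)\le\mu_6(H)+9|X|-11$, and Lemma~\ref{l:mu}(c) yields~\eqref{e:ore}.
\end{proof}

\begin{lemma}\label{l:gems}
Let $W$ be a $4$-Ore graph that is an Ore composition of $4$-Ore graphs $W_1$ and $W_2$.
\begin{enumerate}
\item[(a)] Each side contains a diamond with its spine in the interior, or two disjoint emeralds in the interior. In particular, $W$ has a diamond or four disjoint emeralds.
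\item[(b)] For every vertex $u$, the graph $W-u$ contains a diamond or two disjoint emeralds of $W$.
\item[(c)] For every clique $X$, the graph $W-X$ contains a triangle.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction. A side that comes from $K_4$ contains a diamond as in~(a). Otherwise, for the split side apply (b) to $W_2-z$, and for the edge side apply (a) to the side of $W_1$ that does not contain the edge $xy$.

In (b), if $u\notin\{x,y\}$, apply (a) to the side avoiding $u$. So let $u=x$. If $W_2\ne K_4$, apply (b) to $W_2-z$. If $W_2=K_4$, then the interior of the split side is an emerald. If $y$ has two neighbors in it, we have a diamond avoiding $x$. Otherwise $y$ has the same degree in $W$ as in $W_1$, and $W_1-x$ supplies a diamond or a second emerald.

In (c), the clique lies in one side and misses, say, $y$. The other side with $x$ deleted contains $W_1-x$ or $W_2-z$, and hence a triangle.
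\end{proof}

We next recall the basic operation of the potential method~\cite{KY1}. Let $R$ be a non-null proper subgraph of $F$ such that $F-V(R)$ is colorable and some coloring of $R$ does not extend to $F$. A \emph{step} enlarges $R$ to a subgraph $R'$ as follows.

If $R$ is not induced, add one edge with both ends in $R$. The \emph{gain} of this step is $3a$.

Otherwise, take a coloring of $R$ that does not extend. Replace each of its three color classes by a single vertex, join these three vertices pairwise, and suppress parallel edges. The resulting graph has a $4$-critical subgraph $W$, which contains a non-empty set $X$ of the three new vertices. Let $R'$ be induced by $V(R)\cup V(W-X)$. Then $e(R')=e(R)+e(W)-\binom{|X|}2+\delta$ with $\delta\ge0$, so
\begin{equation}\label{e:step}
\ex(R')-\ex(R)=\ex(W)+c_{|X|}+3\delta,\qquad(c_1,c_2,c_3)=(3,5,4).
\end{equation}
The \emph{gain} of this step is $a(\ex(R')-\ex(R))-v(W-X)+\mu(W-X)$. The step is \emph{total} if $\delta=0$ and $R'=F$. In that case $X$ is a clique of $W$, the edges of $F$ outside $R$ correspond bijectively to the edges of $W$ not within $X$, and the vertices of $W-X$ have the same degrees in $W$ as in $F$.

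By Lemma~\ref{l:mu}, the difference $p(R)-p(R')$ is at least the gain, and
\begin{equation}\label{e:gain}
\text{gain}\ge-p(W)+a(c_{|X|}+3\delta)-|X|(b+2).
\end{equation}
If $p(W)\le1-2b$, then for $|X|=1,2,3$ the gain is at least
\begin{equation}\label{e:gain2}
3a+b-3,\qquad5a-5,\qquad4a-b-7,
\end{equation}
respectively, plus $3a\delta$. In particular, it is at least $3a$.

If $F$ is connected and $R$-critical with $R$ non-null, then steps can be repeated until $F$ is reached. So \eqref{e:step} gives
\begin{equation}\label{e:three}
3m(F)-5n(F)\ge3.
\end{equation}

\section{The main result}\label{s:main}

The following strengthening of Theorem~\ref{t:dens} allows triangles. It implies that theorem by Lemma~\ref{l:mu}(c).

\begin{theorem}\label{t:pot}
Every $4$-critical graph $G$ satisfies $p(G)\le1-2b$. If $\ex(G)>0$, then $p(G)\le-K$.
\end{theorem}

\begin{corollary}\label{c:base}
If $G$ is connected, triangle-free and $R$-critical with $R$ non-null, then
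$$(5-\eps)n(G)-(3-\eps)m(G)-2\eps q(G-V(R))\le-3+\eps.$$
\end{corollary}
\begin{proof}
Write $n$, $m$, $q$ for the three quantities and put $D=3m-5n$, so $D\ge3$. Go from $R$ to $G$ by steps. The graphs $W-X$ are disjoint subgraphs of $G-V(R)$, so the sum of the gains is at most $aD-n+3q$. It is at least $3a$, and thus $n-3q\le a(D-3)$. The left-hand side of the claimed inequality equals
$$-\Bigl(1-\frac\eps3\Bigr)D+\frac{2\eps}3(n-3q)\le-3+\eps-(D-3)\Bigl(1-\frac{\eps(2a+1)}3\Bigr),$$
and $\eps(2a+1)\le3$.
\end{proof}

The second technical result accounts for $4$-faces.

\begin{theorem}\label{t:surf}
Every critical instance $G$ other than a hexagon satisfies $w(G)\le\beta(G)-2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We show that
\begin{equation}\label{e:goal}
S:=\sum_{|f|\ge5}(|f|-5+\eps)\le160(g+t-1)+2\eps c.
\end{equation}
Taking $\eps=0$ gives (b). Taking $\eps=1/625$ gives (a), since $|f|-5+\eps\ge\eps(|f|-4)$ for $|f|\ge5$.

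If a face has $k$ boundary walks, then capping them lowers $g$ by at least $2(k-1)$, lowers $S$ by at most $5(k-1)$, and does not increase $c$. So we may assume that the embedding is cellular. By Theorems~\ref{t:gr} and~\ref{t:pp}, we may assume that $t\ge1$ or $g\ge2$. If $F_i$ is the number of faces of length $i$, then Euler's formula gives
$$S=(5-\eps)(g-2)+(5-\eps)v(G)-(3-\eps)e(G)+(1-\eps)F_4+(2-\eps)F_3.$$

Let $T$ be a minimal set of edges meeting all triangles, so $|T|\le t$. Make the ends of these edges strong pins. The components $G_i$ of $G-T$ that contain an edge are critical instances in their cellular embeddings. There is at least one of them, and their Euler genera $g_i$ add up to at most $g$.

Let $\phi=\sum\phi(G_i)$. Then $F_4\le\phi+2t$ and $\sum r(G_i)\le\phi+c$. The pins and the edges of $T$ contribute at most $7t$ to $(5-\eps)v(G)-(3-\eps)e(G)$, and $F_3\le t$. Hence
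$$S\le(5-\eps)(g-2)+11t+\sum_iw(G_i)+2\eps c.$$
If $t=0$, then Theorem~\ref{t:surf} gives $S-2\eps c\le5(g-2)+135g-112\le160(g-1)$. If $t\ge1$ and $G_i$ has $s_i$ pins, then it gives $w(G_i)\le135g_i+52s_i-106$, also when $G_i$ is an edge between two pins. As $\sum s_i\le2t$, we get $S-2\eps c\le140g+115t-115$. This proves~\eqref{e:goal}.
\end{proof}

\section{The proof of Theorem~\ref{t:pot}}\label{s:pot}

Let $G$ be a counterexample with as few vertices as possible. By Lemma~\ref{l:ore}, we have $\ex(G)>0$ and $p(G)>-K$.

Let $F$ be a $4$-critical graph with $v(F)\le v(G)$, and let $R$ be a proper subgraph with $v(R)\ge4$. The graphs $W$ that occur in steps from $R$ are smaller than $G$, so the theorem and \eqref{e:gain2} apply to them. Put $d(R)=p(R)-p(F)$. Call $R$ \emph{rigid} if it is induced and every step from $R$ is total with $|X|=1$. In that case, every coloring of $R$ gives the same color to all vertices that have a neighbor outside $R$. Two steps, or one step with $\delta>0$, gain at least $6a$. This gives the following.

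\begin{claim}\label{c:gap}
We have $d(R)\ge3a$. If $V(R)\ne V(F)$, then $d(R)\ge4a-b-7$ unless $R$ is rigid, and $d(R)\ge5a-5$ unless $R$ is induced and every step from $R$ is total with $|X|\in\{1,3\}$.
\end{claim}

If $G$ had a $2$-cut, then Lemma~\ref{l:mu}(d) would give $p(G)\le-K+(1-2b)-1+2b=-K$. So $G$ is $3$-connected. A copy of $K_4^-$ in $G$ has potential at most $3a+4-b$. It is not rigid, as at least three of its vertices have outside neighbors. Then Claim~\ref{c:gap} gives $p(G)\le11-a$, a contradiction. So $G$ contains no $K_4^-$.

Call a $4$-critical graph $F$ \emph{tight} if $v(F)\le v(G)$, $\ex(F)>0$, $F$ contains no $K_4^-$, and $p(F)>-K-21=-896$. Thus $G$ is tight. Claims~\ref{c:3con}--\ref{c:pair} concern an arbitrary tight graph $F$.

\begin{claim}\label{c:3con}
$F$ is $3$-connected.
\end{claim}
\begin{proof}
Suppose that $F$ is an Ore composition of two $4$-critical graphs. If both have positive excess, then $p(F)\le-2K+2b$. Otherwise exactly one is a $4$-Ore graph $W$. The interior $I$ of its side has two disjoint triangles, by the argument of Lemma~\ref{l:gems}(a), which uses only that $W$ is $4$-Ore. By~\eqref{e:ore}, $v(W)-\mu(I)\le19-2b$. The graph $F-V(I)$ contains the other constituent minus one vertex. Hence $p(F)\le-K+(b+3)-1+19-2b=21-b-K$. Both bounds contradict tightness.
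\end{proof}

\begin{claim}\label{c:ip}
Suppose that $Q\subseteq F$, $V(Q)\ne V(F)$, and $H=Q+uu'$ is $4$-critical. Then $Q$ is rigid and $F-V(Q)$ is an emerald.
\end{claim}
\begin{proof}
We have $p(Q)\le p(H)+3a+b+3$. If $Q$ is not rigid, then $p(F)\le11-a$. So $Q$ is rigid. Take a step from $Q$, with graph $W$. Then $\ex(F)=\ex(H)+\ex(W)$, so $H$ and $W$ are not both $4$-Ore.

If $\ex(W)>0$, then $d(Q)\ge K+3a-b-2$ by~\eqref{e:gain}. For $\ex(H)>0$ this gives $p(F)\le2b+5-2K$. If $H$ is $4$-Ore, then $H\ne K_4$, and $H-u\subseteq Q$ has two disjoint triangles by Lemma~\ref{l:gems}(b). So $p(Q)\le3a+10-2b$ by~\eqref{e:ore}, and $p(F)\le12-b-K$.

Hence $W$ is $4$-Ore and $\ex(H)>0$. If $W\ne K_4$, then $W-X$ has two disjoint triangles. By~\eqref{e:ore} the gain is at least $3a+2b-9$, and again $p(F)\le12-b-K$. So $W=K_4$.
\end{proof}

\begin{claim}\label{c:low}
\begin{enumerate}
\item[(a)] Every rigid subgraph has minimum degree at least three.
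\item[(b)] A triangle with two low vertices is an emerald, and all its neighbors are high.
\item[(c)] Every component induced by the low vertices is a tree or a triangle.
\end{enumerate}
\end{claim}
\begin{proof}
If two vertices $u,u'$ have the same color in every coloring of a non-spanning subgraph $R$, then $R+uu'$ has a $4$-critical subgraph containing $uu'$. Claim~\ref{c:ip} then applies to some $Q\subseteq R$.

(a) Let $R$ be rigid and $y\in V(R)$. By Claim~\ref{c:3con}, we can choose $u,u'\ne y$ with neighbors outside $R$. At least three vertices lie outside $R$, so $V(Q)=V(R)$. Thus $y$ has degree at least three in $Q$.

(b) Let $t_1,t_2$ be low vertices of a triangle. Their neighbors outside the triangle are distinct, and have the same color in every coloring of $F-\{t_1,t_2\}$. So the triangle is the emerald $F-V(Q)$. Now apply (a) to $Q$.

(c) Let $C$ be an induced cycle of low vertices of length at least four. By (b), two consecutive vertices of $C$ have distinct outside neighbors. These have the same color in every coloring of $F-V(C)$, since a cycle can be colored from lists of size two that are not all equal. This contradicts Claim~\ref{c:ip}.
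\end{proof}

\begin{claim}\label{c:c4}
$F$ has no $4$-cycle.
\end{claim}
\begin{proof}
A $4$-cycle $v_1v_2v_3v_4$ is induced. Identify $v_1$ with $v_3$ and take a $4$-critical subgraph $W$; it contains the new vertex. Let $R\subseteq F$ consist of the $4$-cycle and one preimage of each edge of $W$. If $j$ of the vertices $v_2,v_4$ are missing from $W$, then $v(R)=v(W)+1+j$ and $e(R)\ge e(W)+2+j$. Hence $p(R)\le(2j-1)a-b+7$.

For $j=0$ this gives $p(F)\le-a$. For $j=1$ we have $R\ne F$, so $p(F)\le-2a$. For $j=2$, either $R$ is spanning and misses two edges, so that $d(R)\ge6a$, or $d(R)\ge4a-b-7$ by Claims~\ref{c:gap} and~\ref{c:low}(a). In both cases $p(F)\le14-a$.
\end{proof}

\begin{claim}\label{c:core3}
A total step with $|X|=3$ whose graph $W$ is $4$-Ore and different from $K_4$ gains at least $4a+2b-25$.
\end{claim}
\begin{proof}
By~\eqref{e:ore}, it suffices to find two disjoint triangles in $W-X$. Write $W$ as an Ore composition, with $X$ contained in one side and $y\notin X$. If the other side does not come from $K_4$, Lemma~\ref{l:gems}(b) supplies the triangles.

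Otherwise that side contains a diamond whose spine avoids $X$. As $F$ has no $K_4^-$, exactly one tip $x'$ lies in $X$. The rest of the diamond is a triangle $T$ of $F$ with two low vertices. By Claim~\ref{c:low}(b), $T$ is an emerald, and the remaining neighbor $y'$ of its tip lies in $X$ or is high. Since $\{x',y'\}$ is a cut of $W$, these two vertices are non-adjacent, and so $y'\notin X$. The graph $W-V(T)+x'y'$ is $4$-Ore by Theorem~\ref{t:known}(b), and it is not $K_4$ because $y'$ is high. Lemma~\ref{l:gems}(c) gives a second triangle avoiding $X$.
\end{proof}

Let $N(F)$ be the set of vertices that lie in a triangle or are adjacent to one. Let $Y(F)$ be the set of low vertices with at least two neighbors in $N(F)$. Note that $Y(F)$ contains every low vertex of a triangle.

\begin{claim}\label{c:pair}
Let $u,v$ be adjacent low vertices with $u\notin Y(F)$, and let $u_1,u_2$ be the other neighbors of $u$. Let $F_{uv}$ be obtained from $F-\{u,v\}$ by identifying $u_1$ and $u_2$ to a vertex $z$. Then $F_{uv}$ is $4$-critical. In particular, the other two neighbors of $v$ are high.
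\end{claim}
\begin{proof}
The graph $F_{uv}$ is simple. It is not colorable, since a coloring would extend to $v$ and then to $u$. Let $W$ be a $4$-critical subgraph; it contains $z$. Let $R\subseteq F-v$ consist of the preimage of $W$ and the path $u_1uu_2$. Then $v(R)=v(W)+2$, $\ex(R)=\ex(W)-4$ and $p(R)\le p(W)+4a+b+5$.

By Claim~\ref{c:low}(a), $R$ is not rigid. If $d(R)\ge5a-5$, then $p(F)\le-a$. So $R$ is induced and admits a total step with $|X|=3$. Let $W'$ be the graph of this step. Then $\ex(F)=\ex(W)+\ex(W')$. If $\ex(W')>0$, then $d(R)\ge K+4a-3b-6$ by~\eqref{e:gain}.

Suppose that $W$ is $4$-Ore. Each $u_i$ carries an edge of $W$, as $W\not\subseteq F$. If $u_1$ carried just one, say $zy$, then Claim~\ref{c:ip} applied to the preimage of $W-zy$ would show that $u,v,u_1$ form a triangle. The same holds for $u_2$, so $z$ is high in $W$. A diamond of $W$ would therefore have $z$ as a tip, with one edge from each $u_i$. Then $u_1,u_2\in N(F)$, contrary to $u\notin Y(F)$. So $W$ has four disjoint emeralds, and they avoid $z$. By~\eqref{e:ore}, $p(R)\le4a+24-4b$. As $\ex(W')>0$, we get $p(F)\le30-b-K$, a contradiction.

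Thus $p(W)\le-K$. If $\ex(W')>0$, then $p(F)\le4b+11-2K=-899$. If $W'$ is $4$-Ore and not $K_4$, then Claim~\ref{c:core3} gives $p(F)\le30-b-K$. Hence $W'=K_4$. This means that $R=F-v$, that is, $W=F_{uv}$.
\end{proof}

We now return to $G$, and write $N=N(G)$ and $Y=Y(G)$. A vertex is \emph{pure} if it has degree four, it is not in $N$, all its neighbors are low, and at least two of them are outside $Y$. A \emph{pair} is a two-vertex component of the subgraph induced by the low vertices. A pair has four distinct neighbors, all of them high.

\begin{claim}\label{c:pure}
At most two neighbors of a pair are pure.
\end{claim}
\begin{proof}
Otherwise, label the pair $u,v$ so that the neighbors $u_1,u_2$ of $u$ and a neighbor $x$ of $v$ are pure. Then $u\notin Y$. So $F=G_{uv}$ is $4$-critical, with $v(F)=v(G)-3$ and $\ex(F)=\ex(G)$.

Suppose that $z$ lies in a triangle of $F$. Then $G$ has a $5$-cycle $uu_1y_1y_2u_2$ with $y_1,y_2$ low. Let $y_i'$ be the third neighbor of $y_i$. Since $u_1\notin N$ and $G$ has no $4$-cycle, $y_1'$ and $y_2'$ are distinct non-adjacent vertices of $F-z$. The graph $F-\{y_1,y_2\}+y_1'y_2'$ is not colorable. Let $H$ be a $4$-critical subgraph of it. Then $H$ contains $y_1'y_2'$ because $F$ is $4$-critical, and it contains $z$ by Claim~\ref{c:ip} for $G$. Let $R\subsetneq G$ consist of the preimage of $H-y_1'y_2'$, the $5$-cycle, and the edges $y_iy_i'$. Then $v(R)=v(H)+4$ and $e(R)=e(H)+6$, so
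$$p(R)\le p(H)+4+2(b+3)+2a\le2a+11.$$
Claim~\ref{c:gap} gives $p(G)\le11-a$, a contradiction.

So every triangle of $F$ avoids $z$ and is a triangle of $G$. Consequently, $F$ has no $K_4^-$, $z\notin N(F)$, and $N(F)\subseteq N$. The $4$-cycles of $F$ come from paths of length four between $u_1$ and $u_2$. There are at most six of these: such a path has three choices for its second vertex and two for its third, and is then determined. Hence $\mu(F)\le\mu(G)+18$ and $p(F)\ge p(G)-21$. Thus $F$ is tight.

In $F$, the vertex $x$ and its three neighbors are low. One of these neighbors, say $y$, is outside $Y$, and hence outside $Y(F)$. This contradicts Claim~\ref{c:pair} for the edge $yx$ of $F$.
\end{proof}

It remains to count. Let $L$ and $H$ be the sets of low and high vertices of $G$. Put $\Delta=\ex(G)$, $h=e(G[H])$ and $\xi=\sum_{y\in H}(\deg y-4)$. Counting the ends of edges gives
\begin{align}
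\Delta-2&=|H|+\tfrac32\xi-\tfrac12|L|,\label{e:i1}\\
\Delta-2&=\xi+(h-|H|)+(|L|-e(G[L])),\label{e:i2}\\
4(\Delta-2)&=5\xi+2h+\sum_{u\in L}(1-\deg_{G[L]}u).\label{e:i3}
\end{align}
Let $G[L]$ have $n_0$ isolated vertices, $\pi$ pairs and $s$ triangles. Call its components with at least three vertices \emph{large}. By~\eqref{e:i2}, Claim~\ref{c:low}(c) and Theorem~\ref{t:known}(c), we have $\xi\le\Delta+s$; if $L=\emptyset$, this follows from~\eqref{e:i1}. For a large component $C$, put $d_C=|C|-2$ if $C$ is a tree and $d_C=3$ if it is a triangle. By~\eqref{e:i3},
$$5\xi+2h+n_0\le4\Delta+\sum_Cd_C.$$

Let $Q$ count the ordered pairs $(y,u)$ of adjacent vertices with $y\in N$ and $u\in L$. Let $Q_2$ and $Q_3$ count those in which $u$ belongs to a pair and to a large component, respectively. By Claim~\ref{c:pair}, the ends of every three-vertex path in $G[L]$ lie in $Y$. So all vertices of a large component lie in $Y$, except possibly the center of a star. It follows that $\sum_C(|C|+3d_C)\le2Q_3$.

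By Claim~\ref{c:pure}, at least $2\pi$ edges join pairs to high vertices that are not pure. We sort these edges by their high end.
\begin{itemize}
\item Vertices of degree at least five receive at most $5\xi$ of them.
\item Vertices of degree four with a high neighbor receive at most $6h$.
\item Vertices in $N$ receive at most $Q_2$.
\item Each remaining vertex lies outside $N$ and has at least three neighbors in $Y$. A vertex of $Y$ has at most one neighbor outside $N$. So there are at most $|Y|/3\le Q/6$ such vertices, and they receive at most $2Q/3$ edges.
\end{itemize}
Therefore
$$|L|=n_0+2\pi+\sum_C|C|\le n_0+5\xi+6h+Q_2+\tfrac23Q+\sum_C|C|\le12\Delta-10\xi+\tfrac83Q.$$
By~\eqref{e:i1}, $v(G)\le\Delta+\frac32|L|\le19\Delta-15\xi+4Q$.

Let $M$ be a set of $\tau=\tau(G)$ vertices meeting all triangles. At least $s$ of its vertices are low. Let $D$ consist of the other vertices of triangles, so $|D|\le\sum_{y\in M}\deg y$. Each $y\in D$ has at most $\deg y-2$ neighbors outside the closed neighborhood of $M$. Thus
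$$|N|\le\sum_{y\in M}(\deg y+1)+\sum_{y\in D}(\deg y-2)\le13\tau-3s+3\xi.$$
Hence $Q\le4|N|+\xi\le52\tau-12s+13\xi$, and
$$v(G)\le19\Delta+208\tau-48s+37\xi\le56\Delta+208\tau\le56\Delta+\mu(G).$$
As $\Delta\ge1$, we get $p(G)\le56-a\le-K$. This contradiction proves Theorem~\ref{t:pot}.\qed

\section{The proof of Theorem~\ref{t:surf}}\label{s:surf}

We first describe how to cut a critical instance $G$. Let $R\subsetneq J\subseteq G$. Suppose that all edges of $J$ outside $R$ lie in one component $J_0$, and that $J_0$ contains a cycle. With its cellular embedding and the rings and pins it contains, $J_0$ is an instance.

Let $f$ be a face of $J_0$ in the surface of $G$, with $k_f$ boundary walks. Cutting $f$ out gives an instance $G_f$. It inherits the rings and pins inside $f$, and each boundary walk of $f$ becomes a further ring. Call $f$ \emph{clean} if $G_f$ is a disk, and \emph{filled} if $f$ contains an edge of $G$. Faces that are not clean are filled.

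If $f$ is filled, then $G_f$ is critical. Indeed, let $e$ be an edge inside $f$, and take a coloring of $G-e$ whose restriction to $R$ does not extend to $G$. On the rings and pins of $G_f$ it gives a coloring that extends to $G_f-e$ but not to $G_f$. By the same argument, Theorem~\ref{t:six} applies to the inside of every cycle that bounds a disk free of holes and pins.

Let $r_G(J)$ be the dimension of the projection of $\ZZ(G)\cap\mathbb F_2^{E(J)}$ to the edges outside $R$.

\begin{lemma}\label{l:cut}
In this situation,
\begin{align}
w(G)&\le\omega(J)-2\eps r_G(J)+\sum_{f\text{ filled}}w(G_f),\label{e:cut1}\\
\lambda(G)&=\lambda(J_0)+\sum_{f\text{ not clean}}\bigl(\beta(G_f)+45+205(k_f-1)\bigr).\label{e:cut2}
\end{align}
If $\lambda(J_0)\ge-45$, then
\begin{equation}\label{e:cut3}
\beta(G)\ge\beta(J_0)+\sum_f\bigl(\beta(G_f)+205(k_f-1)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
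The numbers $n$ and $m$ are additive, and every $4$-face of $G$ is a face of $J$ or of some filled $G_f$. A $4$-cycle of $G_f$ with an edge outside the rings maps to a $4$-cycle of $G$. So the projection of $\ZZ(G)$ to the edges outside $J$ has dimension at least $\sum r(G_f)$, and $r(G)\ge r_G(J)+\sum r(G_f)$. This gives~\eqref{e:cut1}.

The Euler genus of $G$ is that of $J_0$ plus $\sum_f(g(G_f)+2k_f-2)$. Hence $\lambda(G)-\lambda(J_0)=\sum_f(\lambda(G_f)+45+205(k_f-1))$. Clean faces have $\lambda(G_f)=-45$ and the others have $\lambda(G_f)>0$, which gives~\eqref{e:cut2}. For~\eqref{e:cut3}, note that $\beta(G)=\beta(J_0)$ if all faces are clean, and that $\beta(J_0)\le\lambda(J_0)+45$.
\end{proof}

Now let $G$ be a counterexample to Theorem~\ref{t:surf} with $m(G)$ minimum. In Lemma~\ref{l:cut}, every filled face then satisfies $w(G_f)-\beta(G_f)\le-2$, unless $G_f$ is a hexagon, in which case the difference is at most $-1+\eps$. In what follows, $h=v_1v_2v_3v_4$ is any $4$-face of $G$. Its boundary is not a ring, as $G\ne R$.

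The \emph{items} of $J_0$ are its holes, its pins, and its faces that are not clean.

\begin{claim}\label{c:small}
Let $Z\subseteq G$ be connected, with at most ten vertices, and contain the boundary of $h$. Let $J=R\cup Z$. Then $J_0$ has genus zero, all $k_f$ equal $1$, and $J_0$ has at most two items, at most one of which is a pin.
\end{claim}
\begin{proof}
Build $J$ from $R$ by adding the new vertices one at a time, each with one edge (except for the first, if $Z$ avoids $R$), and then adding $j\ge1$ further edges. The result has at most $j+1$ faces, so
$$\omega(J)\le23-\eps-(3-\eps)j+(1+\eps)(j+1)\le23.$$
If $J_0$ has positive genus, or some $k_f\ge2$, or there are three items, then \eqref{e:cut2} gives $\lambda(G)\ge25+\sum\beta(G_f)$; note that each item contributes at least $45$. Then \eqref{e:cut1} gives $w(G)\le\beta(G)-2$, a contradiction. If the two items are pins, then $G$ has genus zero, no rings and two pins. So $G$ is a single edge, which is absurd.
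\end{proof}

In particular, at most one pin has its anchor on $h$.

\begin{claim}\label{c:ear}
The vertices $v_1$ and $v_3$ do not both belong to $R$.
\end{claim}
\begin{proof}
Otherwise the boundary of $h$ contains a path $P$ of length one or two that meets $R$ exactly in its ends. Let $J=R\cup P$. Then $J_0$ contains a ring, so \eqref{e:cut3} applies. Moreover, $J_0$ has at most two faces. Put $\rho=\omega(J)-2\eps r_G(J)$. If $\phi(J)\ge1$, then $r_G(J)\ge1$.

If $P$ is an edge, then $\phi(J)\le1$, as $G$ is not a hexagon. Hence $\rho\le-2$, and we are done by Lemma~\ref{l:cut}.

If $P$ has length two, then its middle vertex has degree at least three, so some face $f$ is filled. Then $\phi(J)\le1$ by Theorem~\ref{t:six}, and so $\rho\le0$. We are done unless $G_f$ is a hexagon. In that case $\phi(J)=0$, as $G$ is not a hexagon. The boundary of $f$ is a sum of $4$-cycles and traverses $P$ once, so $r_G(J)\ge1$. Thus $\rho+w(G_f)\le(-1-\eps)+(-1+\eps)=-2$.
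\end{proof}

A path $P$ from $v_1$ to $v_3$ is \emph{harmful} if it has length three, or if it has length four and $P+v_1v_2v_3\notin\ZZ(G)$. As $G$ is triangle-free, a harmful path avoids $v_2$ and $v_4$. Harmful paths for the diagonal $v_2v_4$ are defined symmetrically.

\begin{claim}\label{c:cross}
Let $P_1$ and $P_2$ be harmful paths for the two diagonals of $h$. Then $P_1=v_1u_1xu_3v_3$ and $P_2=v_2u_2xu_4v_4$, and these paths share only $x$. Moreover, two opposite ones among the four cycles $xu_iv_iv_{i+1}u_{i+1}$ bound faces of $G$.
\end{claim}
\begin{proof}
Apply Claim~\ref{c:small} to the union $Z$ of $P_1$, $P_2$ and the boundary of $h$. Since $J_0$ has genus zero, the two paths have a common vertex $x$. Let $a_i$ be the distance from $x$ to $v_i$ along the relevant path. Then $a_i+a_{i+1}\ge3$, as $G$ is triangle-free. If $a_1=1$, then $a_2=a_4=2$, and $P_2+v_2v_1v_4$ is the sum of two $4$-cycles through the edge $v_1x$. This is impossible, as $P_2$ is harmful. By symmetry, all $a_i$ equal $2$.

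The four $5$-cycles bound four regions. By Theorem~\ref{t:six}, a region that contains no item is a face. So at least two of the regions are faces. If no two opposite regions are faces, then both items lie in two adjacent regions, and the other two regions are faces sharing a path $xu_iv_i$. Then $u_i$ has degree two and is not in $R$, a contradiction.
\end{proof}

\begin{claim}\label{c:collapse}
The face $h$ contains an anchor, and the diagonal that avoids this anchor has a harmful path.
\end{claim}
\begin{proof}
Suppose not. Then we can choose the labels so that $v_1$ and $v_3$ are not anchors, and so that either the diagonal $v_1v_3$ has no harmful path or both diagonals have one. By Claim~\ref{c:ear}, we may assume that $v_3\notin R$. By Claim~\ref{c:cross}, all harmful paths from $v_1$ to $v_3$ have length four and the same middle vertex. So the sum of any two of them lies in $\ZZ(G)$.

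\emph{The collapse.} Identify $v_1$ and $v_3$ across $h$ to a vertex $z$, merging the two edges to $v_2$ and the two edges to $v_4$. The resulting graph $G'$ may have parallel edges, but it has no loops or triangles.

Choose a coloring $\psi$ of $R$ that extends to $G-v_2v_3$ but not to $G$. It does not extend to $G'$. Let $W\supseteq R$ be a minimal subgraph of $G'$ to which $\psi$ does not extend. The edges of $W$ outside $R$ lie in one component $W_0$, which is a critical instance with $m(W_0)<m(G)$. By the choice of $\psi$, the component $W_0$ contains an edge at $z$ that comes from $v_3$. If $v_2,v_4\notin V(W)$, then it also contains one that comes from $v_1$. As $z$ is not a pin, $W_0$ is not a path, so each of its boundary walks of length at most four is a $4$-cycle.

Evaluate $\omega$ on subgraphs of $G'$ in the surface of $G$, and put $w^\circ=\omega(W)-2\eps r(W_0)$. Then $w^\circ\le w(W_0)$, and
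\begin{equation}\label{e:w0}
w^\circ\le\beta(W_0)-2.
\end{equation}
This holds by minimality unless $W_0$ is a hexagon. In that case $\phi(W)$ omits one of the faces of $W_0$, since $G$ is not a hexagon, and \eqref{e:w0} holds again.

Let $W^+=W+zv_2+zv_4$, and let $J\subseteq G$ be obtained from $W^+$ by reopening $h$. The other faces of $J$ correspond to the faces of $W^+$. Hence $\omega(J)=\omega(W^+)+2\eps$ and $\lambda(J_0)\ge\lambda(W_0)\ge-45$.

Every $4$-cycle of $W$ lifts to a $4$-cycle of $J$ or to a path of length four from $v_1$ to $v_3$. Let $\eta=1$ if one of these lifts is harmful, and $\eta=0$ otherwise. The collapse maps $\ZZ(G)\cap\mathbb F_2^{E(J)}$ onto a space that meets $\ZZ(W)$ in codimension at most $\eta$, and it maps the boundary of $h$ to zero. Thus $r_G(J)\ge r(W_0)+1-\eta$.

Pass from $W$ to $W^+$ by first adding the missing edges $zv_i$ with $v_i\in V(W)$. Each changes $\omega$ by at most $-(3-\eps)+2(1+\eps)<0$. Then add the pendant edges $zv_i$ with $v_i\notin V(W)$, each of which adds at most $2$. Such a vertex $v_i$ has degree at least three in $G$, so the face $f\ne h$ of $J$ at $v_i$ is filled.

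If $f$ contains only one pendant edge, then $w(G_f)-\beta(G_f)\le-2$ repays the increase. When $G_f$ is a hexagon, it repays only $1-\eps$, but then the pendant edge destroyed a $4$-face, which repays the remaining $1+\eps$. Let $\theta=1$ if two pendant edges lie in the same face, and $\theta=0$ otherwise. Such a face does not give a hexagon, so it repays $2$ of the $4$. Lemma~\ref{l:cut} now gives
\begin{equation}\label{e:master}
w(G)-\beta(G)\le w^\circ-\beta(W_0)+2\eps\eta+2\theta-205\sum_f(k_f-1).
\end{equation}
By \eqref{e:w0} and the choice of $G$, all $k_f$ equal $1$, and $\theta=1$ or $\eta=1$.

\emph{The case $\theta=1$.} One boundary walk of $W_0$ passes through both corners at $z$ that separate the edges from $v_1$ from the edges from $v_3$. This walk is not a cycle. By~\eqref{e:master}, it suffices to show that $w(W_0)\le\beta(W_0)-5$.

Split $z$ back into $v_1$ and $v_3$ to obtain a graph $A$. Make $v_3$ a strong pin, and also $v_1$ unless it lies on a ring. Each component of $A$ with an edge outside the rings is a critical instance, and none is a hexagon. All $4$-faces survive and the rank $r$ does not increase. So $w(W_0)$ is at most the total weight of these components, plus $5$ if $z\notin R$.

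If $A$ is connected, then it has one more vertex than $W_0$ and at least as many boundary walks. Its Euler genus is therefore smaller, and $\lambda(A)\le\lambda(W_0)-135+104$. Since $\beta(W_0)\ge25$, we get $\beta(A)\le\beta(W_0)-25$, which suffices.

Otherwise $A$ has two components $A_1\ni v_1$ and $A_3\ni v_3$, whose Euler genera add up to that of $W_0$. There are three possibilities.
\begin{itemize}
\item The vertex $z$ lies on a ring. By the minimality of $W$, the component $A_1$ is just this ring. So $\lambda(A_3)=\lambda(W_0)-13$. As $A_3$ is critical, $W_0$ is not a disk, and $\beta(W_0)\ge4$. Hence $\beta(A_3)\le\beta(W_0)-4$, which suffices.
\item We have $z\notin R$, and neither $A_i$ is an edge between two pins. Then $\beta(A_1)+\beta(A_3)=\lambda(W_0)+104-110$. So $w(W_0)\le\beta(W_0)-6-4+5$.
\item We have $z\notin R$, and some $A_i$ is an edge from $v_i$ to a pin. This pin is strong, as $v_i$ is not an anchor of $G$, and it has degree one in $W_0$. Declare it weak. The new instance is critical and is neither a disk nor an edge, so $\beta$ drops by $3$, while $w$ is unchanged. By minimality, $w(W_0)\le\beta(W_0)-5$.
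\end{itemize}

\emph{The case $\theta=0$ and $\eta=1$.} It suffices to show that $w^\circ\le\beta(W_0)-3$. Let $C=zu_1xu_3$ be a $4$-cycle of $W$ with a harmful lift, and apply Claim~\ref{c:cross} to this lift. It shows that $C$ is two-sided, and that the paths $zu_1x$ and $zu_3x$ lie on $5$-faces, on opposite sides of $C$. In the cellular embedding of $W_0$, these paths are therefore parts of faces $f_1$ and $f_2$, on opposite sides of $C$. Neither face is counted by $\phi(W)$. Otherwise the corresponding face of $J$ would be clean, of length four or six, and would contain a $5$-face of $G$, contrary to Theorem~\ref{t:six}.

In that embedding, draw a closed curve through $z$ and $x$ that closely follows $zu_1x$ inside $f_1$ and $xu_3z$ inside $f_2$. It cuts off two thin disks, one on each of its sides. Cut the surface along the curve, and glue it back by the reflection that fixes $z$ and $x$. The Euler genus is unchanged, the two thin disks form a face bounded by $C$, and all holes and all faces other than $f_1,f_2$ survive. We obtain a critical instance $W^*$ with $\beta(W^*)\le\beta(W_0)$ and $w(W^*)\ge w^\circ+1+\eps$.

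By minimality, this suffices unless $W^*$ is a hexagon. In that case, if $W_0$ has positive genus, then $\beta(W_0)\ge25$ and we are done. Otherwise $W_0$ is a hexagon too, and $f_1,f_2$ are two of its $4$-faces omitted by $\phi(W)$. Then $w^\circ\le-1+\eps-2(1+\eps)\le-3$.
\end{proof}

\begin{claim}\label{c:dead}
Each anchor is incident with at most three $4$-faces.
\end{claim}
\begin{proof}
Let $v_1$ be an anchor on $h$, and let $P$ be a harmful path from $v_2$ to $v_4$. Apply Claim~\ref{c:small} to the union of $P$, the boundary of $h$, and the edge to the pin if the pin is weak. The surface is divided into $h$ and two regions $D_1$ and $D_3$, where $D_i$ is bounded by $P+v_2v_iv_4$.

If $D_3$ contained no item, then by Theorem~\ref{t:six} the cycle $P+v_2v_1v_4$ would have length six and be a sum of $4$-faces, so $P$ would not be harmful. Hence the second item lies in $D_3$. Thus $D_1$ is a disk with no holes, and with no pins except possibly the weak pin at $v_1$. Delete this weak pin, if it exists. If $D_1$ is now a face, we are done. Otherwise Theorem~\ref{t:six} shows that $C=P+v_2v_3v_4$ is a $6$-cycle, and that all faces in the disk $D_1\cup h$ bounded by $C$ have length four.

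By Claim~\ref{c:small}, no vertex of $C$ is an anchor, and $v_1$ is the only anchor inside $C$. By Claim~\ref{c:collapse}, all faces inside $C$ contain $v_1$. If two of them shared an edge not incident with $v_1$, then they would share a path of length two starting at $v_1$. Its middle vertex would have degree two and lie outside $R$, which is impossible. So each of these faces uses two edges of $C$, and there are three of them.
\end{proof}

Let $G$ have $s$ pins. By Claims~\ref{c:collapse} and~\ref{c:dead}, $\phi(G)\le3s$. A single edge is not a counterexample, so the definition of $\lambda$ gives $\beta(G)\ge4s$. If $R$ is non-null, then $r(G)\ge q(G-V(R))$, and Corollary~\ref{c:base} gives
$$w(G)\le-3+\eps+3s(1+\eps)\le\beta(G)-2.$$
If $R$ is null, apply that corollary with a single vertex in place of $R$. It gives $w(G)\le2$, whereas $\beta(G)\ge25$ by Theorem~\ref{t:gr}. This contradiction proves Theorem~\ref{t:surf}.\qed

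\section{Large faces in the plane}\label{s:plane}

In the plane, the collapse works even in the presence of triangles.

\begin{proof}[Proof of Theorem~\ref{t:plane}]
By Euler's formula, $\sum_{|f|\ge5}(|f|-5)=5v(G)-3e(G)-10+F_4+2F_3$. So it suffices to show that $5v(G)-3e(G)+F_4\le2$.

We consider two kinds of plane graphs $H$, both allowed to have triangles:
\begin{enumerate}
\item[(i)] $H$ is $4$-critical and $R$ is null;
\item[(ii)] $H$ is colorable and $R$-critical, where $R$ is its outer cycle, regarded as bounding a hole.
\end{enumerate}
Graphs of both kinds are $2$-connected. Put $\omega(H)=5n(H)-3m(H)+\phi(H)$. Call a graph of kind~(ii) \emph{special} if $R$ has length six and all faces have length four; then $\omega(H)=-1$. We prove by induction on $m(H)$ that $\omega(H)\le2$ for kind~(i), and that $\omega(H)\le-2$ for kind~(ii) unless $H$ is special.

If $R\subsetneq J\subseteq H$ and $J$ is $2$-connected, then every filled face $f$ of $J$ gives a smaller graph $H_f$ of kind~(ii). In the cases below, $\omega(H)\le\omega(J)+\sum\omega(H_f)$, and filled $4$-faces of $J$ may be left out of $\phi(J)$.

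If $H$ has no $4$-face, use Theorem~\ref{t:known}(a) or~\eqref{e:three}. So let $v_1v_2v_3v_4$ be a $4$-face of a graph $H$ that is not special. For kind~(i), choose the labels so that $v_1v_3\notin E(H)$. For kind~(ii), choose them so that $v_1$ and $v_3$ have the same color in some coloring of $H$.

Suppose that $v_1,v_3\in V(R)$. Take $J=R\cup P$ as in Claim~\ref{c:ear}. If $P$ is an edge, it contributes $-3$, and at most one face of $J$ is a $4$-face of $H$. If $P$ has length two, it contributes $-1$, and some face is filled. That face contributes at most $-2$, unless it is special; in the latter case it contributes $-1$, and the other face is not a $4$-face of $H$. In all cases $\omega(H)\le-2$.

Otherwise we may assume that $v_3\notin V(R)$. Define $W$, $W^+$ and $J$ as in Claim~\ref{c:collapse}. By the choice of the diagonal, $W$ is of the same kind as $H$, and so it is $2$-connected. Hence two pendant edges cannot lie in the same face, and $J$ is $2$-connected. We have $\omega(J)=\omega(W^+)$. Each added edge with both ends in $W$ lowers $\omega$ by at least one, and each pendant edge is repaid by its filled face, exactly as in Claim~\ref{c:collapse}. Therefore $\omega(H)\le\omega(W)$, and we are done unless $W$ is special.

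If $W$ is special, it suffices to show that the inequality is strict. This is clear if an edge with both ends in $W$ was added. Otherwise, some face $f$ of $J$ contains a face of $H$ of length other than four. Since $f$ has length four, or has length six and contains a pendant edge, it is filled, and $H_f$ is not special. So $f$ contributes $-2$ in the first case. In the second case the pendant edge destroyed a $4$-face of $W$, and the net contribution is at most $2-1-2=-1$.
\end{proof}

\end{document}
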